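\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\sym}{sym}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\uqe}{\bar U_q^{\ev}}
\newcommand{\uqenh}[1]{(\bar U_q^{\ev})\,\hat{}^{\;\hat\otimes #1}}
\newcommand{\uqen}[1]{(\bar U_q^{\ev})\,\tilde{}^{\;\tilde\otimes #1}}
\newcommand{\hab}[1]{(\tilde{\mathcal U}_q^{\ev})^{\tilde\otimes #1}}
\newcommand{\uqzq}{U_{\mathbb Z,q}}
\newcommand{\tF}[1]{\tilde F^{(#1)}}
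\newcommand{\tE}[1]{\tilde E^{(#1)}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{On the universal $sl_2$ invariant of bottom tangles with vanishing Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Suzuki showed that the universal $sl_2$ invariant of a ribbon or boundary bottom tangle lies in a small integral subalgebra of a completed tensor power of $U_h(sl_2)$. She conjectured that the vanishing of all Milnor invariants is sufficient for this. We determine exactly when the invariant lies in that subalgebra: it does so if and only if every infinitesimal $SL_2$-representation of the link group kills the longitudes. This proves the conjecture. We also show that its converse is false. Finally, we extend Eisermann's divisibility and congruence theorems for the Jones polynomial of ribbon links to all links with vanishing Milnor invariants, and hence to slice links.

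\section{Introduction}
The colored Jones polynomials \cite{RT} of an $n$-component link can all be read off from one element $J_T\in U_h^{\hat\otimes n}$, where $U_h=U_h(sl_2)$. This element is the \emph{universal $sl_2$ invariant} \cite{Oh,H1} of a \emph{bottom tangle} $T$ whose closure $\cl(T)$ is the link. The simpler the linking of $T$, the smaller the integral form in which $J_T$ is known to lie.

For algebraically-split, $0$-framed $T$, Habiro \cite{H2} placed $J_T$ in a $\mathbb Z[q,q^{-1}]$-algebra $\hab n$. For boundary bottom tangles he proposed a smaller algebra $\uqen n$. Suzuki introduced an algebra $\uqenh n\subset\uqen n$ and obtained the following result. (The definitions are in Section \ref{alg}.)

\begin{theorem}[Suzuki \cite{S1,S2}]\label{suzuki}
If a $0$-framed $n$-component bottom tangle $T$ is ribbon or boundary, then $J_T\in\uqenh n$.
\end{theorem}

She conjectured the same conclusion for bottom tangles concordant to boundary ones \cite[Conjecture 1.3]{S1}, and then for all $0$-framed bottom tangles with vanishing Milnor invariants \cite[Conjecture 1.5]{S2}. She left the converse of the latter statement open.

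The closest later result we know is due to Meilhan and Suzuki \cite{MS}, whose work parallels that of Habegger and Masbaum \cite{HM} on the Kontsevich integral. For a string link with vanishing Milnor invariants, they showed that the coefficient of $h^j$ in the universal invariant has PBW degree at most $j$. This is the part of the conjecture which is visible at $q=1$. In the present paper we treat all roots of unity and obtain a necessary and sufficient condition.

\subsection{Main result}
For a commutative $\C$-algebra $B$ and a nilpotent ideal $\fn\subset B$, set
\[
\Gamma(B,\fn)=\ker\big(SL_2(B)\to SL_2(B/\fn)\big).
\]
This group is nilpotent. We call a framed link $L$ \emph{$sl_2$-null} if every homomorphism from $\pi_1(S^3\setminus L)$ to a group $\Gamma(B,\fn)$ kills the longitudes given by the framing.

Let $U'_n$ denote the set of series $\sum_jh^jx_j\in U_h^{\hat\otimes n}$, with complex coefficients, in which $x_j$ has PBW degree at most $j$. Equivalently, $U'_n$ is the $h$-adic closure of the $\C[h]$-span of $\bar U_q^{\otimes n}$.

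\begin{theorem}\label{main}
For an $n$-component bottom tangle $T$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(1)] $J_T\in\uqenh n$.
\item[\rm(2)] $J_T\in U'_n$.
\item[\rm(3)] The link $\cl(T)$ is $sl_2$-null.
\end{itemize}
\end{theorem}

The Milnor invariants of $T$ all vanish if and only if those of $\cl(T)$ do. This happens exactly when the $0$-framed longitudes die in every nilpotent quotient of the link group \cite{Mi}. Moreover, a concordance identifies these quotients and preserves the longitudes up to conjugacy \cite{St,Ca}. Hence we obtain both of Suzuki's conjectures.

\begin{corollary}\label{conj}
If $T$ is $0$-framed and all its Milnor invariants vanish, then $J_T\in\uqenh n$. For an arbitrary $0$-framed $T$, whether $J_T\in\uqenh n$ depends only on the concordance class of $\cl(T)$.
\end{corollary}

Condition (3) is strictly weaker than the vanishing of the Milnor invariants.

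\begin{theorem}\label{counter}
For each $n\ge2$, there is a $0$-framed $n$-component bottom tangle $T$ with $J_T\in\uqenh n$ which has a nonzero Milnor invariant of length $9$.
\end{theorem}

We also answer the question in \cite[Remark 1.3]{S2}.

\begin{proposition}\label{equal}
We have $\uqenh n=\uqen n$.
\end{proposition}

\subsection{Application to the colored Jones polynomial}
Set $v=q^{1/2}$, $[2]=v+v^{-1}$, $\A=\mathbb Z[q,q^{-1}]$, and
\[
\{i\}_q=q^i-1,\quad \{i\}_{q,m}=\prod_{j=0}^{m-1}\{i-j\}_q,\quad \{m\}_q!=\{m\}_{q,m},\quad \qb im=\frac{\{i\}_{q,m}}{\{m\}_q!}.
\]
Write $V_m$ for the irreducible $U_h$-module of dimension $m$. Put
\[
\tilde P'_l=\frac{v^l}{\{l\}_q!}\prod_{i=0}^{l-1}(V_2-v^{2i+1}-v^{-2i-1}),
\]
and let $I_l\subset\A$ be the ideal generated by the $\{k\}_q!\{l-k\}_q!$ for $0\le k\le l$. Habiro \cite{H2} derived the inclusion below from the condition $J_T\in\uqen n$; see also \cite{S1,S2}. Theorem \ref{main} therefore gives the following.

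\begin{corollary}
Let $L$ be an $n$-component $sl_2$-null link, for instance a $0$-framed slice link. If $l_j=\max(l_1,\dots,l_n)$, then
\[
J_{L;\tilde P'_{l_1},\dots,\tilde P'_{l_n}}\in\frac{\{2l_j+1\}_{q,l_j+1}}{\{1\}_q}\prod_{i\ne j}I_{l_i}.
\]
\end{corollary}

Eisermann \cite{Ei} proved the two assertions of the next theorem for ribbon links. As reported in \cite{S2}, Habiro extended the first to links which are ribbon concordant to boundary links. To our knowledge, neither assertion was known for slice links. The proof needs a refinement of our method at $q=-1$.

\begin{theorem}\label{jones}
Let $L=L_1\cup\dots\cup L_n$ be a link whose Milnor invariants all vanish.
\begin{itemize}
\item[\rm(i)] The Jones polynomial $V(L)$ is divisible by that of the unlink $O^n$.
\item[\rm(ii)] The value of $V(L)/V(O^n)$ at $q=-1$ is congruent modulo $32$ to the product $\det(L_1)\cdots\det(L_n)$ of the signed determinants.
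\end{itemize}
\end{theorem}

Consequently, neither Theorem \ref{suzuki} nor these two theorems of Eisermann can show that a slice link is not ribbon.

\subsection{Examples}
The Borromean rings are not $sl_2$-null. Take $B=\C[z]/(z^3)$ and send the three meridians to
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ and $1$. The third longitude then goes to a nontrivial commutator.

The examples for Theorem \ref{counter} come from mutation. Meilhan and Suzuki \cite{MS} had already observed that the $sl_2$ weight system is not injective, and did not expect $J_T$ to detect Milnor invariants.

\begin{proof}[Proof of Theorem \ref{counter} by assuming Corollary \ref{conj}]
We may add trivial components, so let $n=2$. Let $N_k$ be the rank of the $k$th lower central quotient of the free group on two generators. By Orr \cite{Or}, the first nonvanishing Milnor invariants of length $9$ of $2$-component links form a group of rank $2N_8-N_9=60-56>0$. So there is a $0$-framed $2$-string link $\sigma$ whose invariants of length at most $8$ vanish and which has $\mu_I(\sigma)\neq0$ for some $I$ of length $9$.

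Rotate $\sigma$ by $\pi$ about the horizontal axis in the plane of its diagram, reverse both orientations, and call the result $\sigma^*$. Its closure is that of $\sigma$ with both orientations reversed. Hence $\mu_I(\sigma^*)=(-1)^9\mu_I(\sigma)$ by \cite{Mi}.

On the other hand, $\sigma$ and $\sigma^*$ define the same operator on each $V_m\otimes V_{m'}$. This is the argument of Morton and Traczyk \cite{MT}. The cable of $\sigma$, placed between Jones--Wenzl idempotents, is a linear combination of crossingless diagrams in which some number of strands turn back between the two idempotents at the top, and as many at the bottom. The rotation fixes each of these and respects the Kauffman relations.

Let $\bar\sigma$ be the concordance inverse of $\sigma$. The bottom tangles corresponding \cite[Section 13]{H1} to $\sigma^*\bar\sigma$ and $\sigma\bar\sigma$ thus have the same universal invariant. It lies in $\uqenh2$, since $\sigma\bar\sigma$ has vanishing Milnor invariants. First nonvanishing invariants are additive, so $\mu_I(\sigma^*\bar\sigma)=-2\mu_I(\sigma)\ne0$.
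\end{proof}

\subsection{Organization of paper}
Section \ref{prel} fixes the notation and reduces Theorem \ref{main} to three propositions. They are proved in Sections \ref{holo}, \ref{conv} and \ref{compl}. The last of these sections also contains Proposition \ref{equal}. Theorem \ref{jones} is proved in Section \ref{eis}.

\section{Preliminaries}\label{prel}
Our conventions are those of \cite{H2,S2}.

\subsection{Bottom tangles and longitudes}
A bottom tangle $T=T_1\cup\dots\cup T_n$ consists of framed arcs in $[0,1]^3$ with ends on a line in the bottom face. The two ends of $T_r$ are adjacent, and $T_r$ runs from the right one to the left one. We call the segment $\Sigma_r$ between them the $r$th \emph{gap}.

Set $\pi=\pi_1([0,1]^3\setminus T)$. Let $\lambda_r$ be the parallel of $T_r$, given by the framing, with both ends in $\Sigma_r$. We regard it also as a loop based in $\Sigma_r$. Let $\mu_r$ be the meridian at the terminal point of $T_r$. The group of $\cl(T)$ is the quotient of $\pi$ by the relations $[\mu_r,\lambda_r]=1$.

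\begin{lemma}\label{group}
\begin{itemize}
\item[\rm(i)] The link $\cl(T)$ is $sl_2$-null if and only if every homomorphism $\pi\to\Gamma(B,\fn)$ kills all the $\lambda_r$. In that case $T$ is algebraically-split and $0$-framed.
\item[\rm(ii)] If $T$ is $0$-framed with vanishing Milnor invariants, then the $\lambda_r$ die in every nilpotent quotient of $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho\colon\pi\to N$ be a homomorphism to a nilpotent group with a central series $N_k$. In (i), take $N_k=\Gamma(B,\fn^k)$. If all $\rho(\lambda_r)$ lie in $N_k$, then $\rho$ modulo $N_{k+1}$ factors through the link group. The hypothesis on the link then gives $\rho(\lambda_r)\in N_{k+1}$. Induction proves (ii) and the nontrivial implication in (i). Abelian representations with $B=\C[z]/(z^2)$ show that the linking matrix of an $sl_2$-null link is zero.
\end{proof}

\subsection{The algebra $U_h$ and its subalgebras}\label{alg}
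Put $q=\exp h$ and $K=v^H$. The generators of $U_h$ satisfy $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=(K-K^{-1})/(v-v^{-1})$. Set
\[
e=(v-v^{-1})E,\quad f=(q-1)FK,\quad \tE m=\frac{e^m}{\{m\}_q!},\quad \tF m=\frac{q^{m(m-1)/2}f^m}{\{m\}_q!}.
\]
The element $H$ is primitive, and $\Delta(y)=y\otimes1+K\otimes y$ for $y=e,f$. The $R$-matrix is
\begin{equation}\label{R}
R=D\sum_{m\ge0}q^{m(m-1)/2}\{m\}_q!\,\tF mK^{-m}\otimes\tE m,\qquad D=q^{H\otimes H/4}.
\end{equation}
We use the following $\A$-subalgebras, listed with their generators:
\begin{align*}
\uqzq&=\langle K^{\pm1},\tE m,\tF m\rangle, & \mathcal U_q^{\ev}&=\langle K^{\pm2},e,\tF m\rangle,\\
\bar U_q&=\langle K^{\pm1},e,f\rangle, & \uqe&=\langle K^{\pm2},e,f\rangle .
\end{align*}
We quote the next facts from \cite[Section 2]{H2} and \cite[Section 3]{S1}. The algebras $\uqzq$ and $\bar U_q$ are Hopf algebras. The algebras $\uqe$ and $\mathcal U_q^{\ev}$ have bases $f^iK^{2j}e^k$ and $\tF iK^{2j}e^k$, respectively. The adjoint action $x\triangleright y=\sum x_{(1)}yS(x_{(2)})$ of $\uqzq$ preserves $\uqe$. Also,
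\begin{equation}\label{comm}
e^m\tF r=\sum_{p}q^{-r(m-p)}\qb mp\tF{r-p}\{H-m-r+2p\}_{q,p}\,e^{m-p},
\end{equation}
where $q^H=K^2$.

Let $A_p$, $C_p$ and $C'_p$ be the ideals of $\uqe$ generated respectively by
\[
\uqzq\triangleright e^p,\qquad \sum_{p'\ge p}\uqzq\tE{p'}\triangleright\uqe,\qquad \sum_{p'\ge p}\uqzq\tF{p'}\triangleright\uqe .
\]
The $A_p$ decrease and $A_p\subset h^pU_h$. By \cite[Proposition 5.5]{S1},
\begin{equation}\label{AC}
A_p=C_{2p}=C'_{2p}\qquad\text{for even }p.
\end{equation}

Filter a tensor power by requiring one tensorand to lie in the $p$th ideal. By a completion we mean the image of the inverse limit in $U_h^{\hat\otimes n}$. Then $\uqenh n$ is the completion of $(\uqe)^{\otimes n}$ for the $A_p$; the filtration used in \cite[Section 6]{S2} is shown there to be cofinal with this one. The algebra $\hab n$ is the completion of $(\mathcal U_q^{\ev})^{\otimes n}$ for the ideals generated by $e^p$. The algebra $\uqen n$ is the completion of $(\uqe)^{\otimes n}$ for the filtration induced from the latter. All of these $p$th ideals annihilate $V_1,\dots,V_p$.

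\begin{theorem}[Habiro {\cite[Theorem 4.1]{H2}}]\label{habiro}
If $T$ is algebraically-split and $0$-framed, then $J_T\in\hab n$.
\end{theorem}

\subsection{Matrix coefficients at a root of unity}\label{coef}
Fix a root of unity $\zeta$, of order $\ell\ge1$. Put $u=q^{1/4}$, and choose $u_0$ with $u_0^4=\zeta$, taking $u_0^\ell=1$ when $\ell$ is odd. Let $\Bbbk$ be the localization of $\C[u]$ at $t=u-u_0$. Then $v^\ell\equiv(-1)^{\ell-1}$ modulo $t$. The element $\{m\}_q!$ has $t$-adic valuation $\lfloor m/\ell\rfloor$.

Let $V=V_2$ have basis $x_+$, $x_-=Fx_+$, and let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be its matrix coefficients. With the product dual to $\Delta$, they generate a Hopf $\Bbbk$-algebra $\cO$ in which
\[
ab=vba,\ \ ac=vca,\ \ bd=vdb,\ \ cd=vdc,\ \ bc=cb,\ \ ad-vbc=da-v^{-1}bc=1.
\]
The parity of the degree splits it into subcoalgebras $\cO^{\ev}$ and $\cO^{\mathrm{odd}}$.

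By the $q$-binomial theorem, the elements $a^\ell,b^\ell,c^\ell,d^\ell$ commute modulo $t$, satisfy $a^\ell d^\ell-b^\ell c^\ell\equiv1$, and have the coproduct of a matrix. They define the quantum Frobenius homomorphism of Hopf algebras $\Fr\colon\C[SL_2]\to\cO/t\cO$ (cf.\ \cite{PW}). To avoid signs for even $\ell$, we use only its restriction to
\[
Z=\C[G],\qquad G=PSL_2.
\]
For $\xi\in Z$, let $\tilde\xi\in\cO^{\ev}$ denote any lift of $\Fr(\xi)$. Let $\mathfrak M$ be the set of all lifts $\tilde\xi$ with $\varepsilon(\xi)=0$. It contains $a^\ell b^\ell$, $a^\ell c^\ell$, and $a^{2\ell}-Q$ for any $Q\equiv1$ modulo $t$.

Set $\cX=\Hom_\Bbbk(\cO^{\otimes n},\Bbbk)$. The invariant $J_T$ and the elements of $\hab n$ define elements of $\cX$. For $\phi\in\cO$, let $\partial^r_\phi$ be the operator which applies $(\id\otimes\phi)\Delta$ to the $r$th tensorand. It acts on $\cX$ by
\[
(\partial^r_\phi x)(\psi_1\otimes\dots\otimes\psi_n)=x(\psi_1\otimes\dots\otimes\psi_r\phi\otimes\dots\otimes\psi_n).
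\]
We say that $x\in\cX$ is \emph{regular at $\zeta$} if
\[
\partial^{r_1}_{\phi_1}\cdots\partial^{r_M}_{\phi_M}x\in t^M\cX\qquad\text{for all }M\ge0,\ \phi_j\in\mathfrak M,\ 1\le r_j\le n.
\]

\subsection{Universal $sl_2$ invariant of bottom tangles}\label{univ}
Fix a diagram $P$ of $T$ in which both strands point downward at every crossing. Each crossing is labeled by $R$ or $R_{21}^{-1}$ according to its sign, with the first tensorand on the strand coming from the upper left. The extrema oriented from left to right are labeled by $K^{\pm1}$. To obtain $J_T$, multiply the labels along each component, writing later labels on the left.

We use the usual doubling rule, which follows from $(\Delta\otimes\id)R=R_{13}R_{23}$ and $(\id\otimes\Delta)R=R_{13}R_{12}$. Applying $\Delta$ to the $r$th tensorand gives the labeled diagram of $T\cup\lambda_r$, and $\lambda_r$ carries the second output of $\Delta$. Thus $\partial_\phi^r$ adds the strand $\lambda_r$ and evaluates $\phi$ on the product of its labels.

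\subsection{Outline of the proof of Theorem \ref{main}}
We prove three propositions.

\begin{proposition}\label{P1}
If $\cl(T)$ is $sl_2$-null, then $J_T$ is regular at every root of unity.
\end{proposition}
\begin{proposition}\label{P2}
If $J_T\in U'_n$, then $\cl(T)$ is $sl_2$-null.
\end{proposition}
\begin{proposition}\label{P3}
An element of $\hab n$ which is regular at every root of unity lies in $\uqenh n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} by assuming Propositions \ref{P1}--\ref{P3}]
Elements of $\uqenh n$ are $h$-adic limits of elements of $\bar U_q^{\otimes n}$, so (1) implies (2). Proposition \ref{P2} says that (2) implies (3). If (3) holds, then $J_T\in\hab n$ by Lemma \ref{group} and Theorem \ref{habiro}. Propositions \ref{P1} and \ref{P3} then give (1).
\end{proof}

The idea of Proposition \ref{P1} is that, modulo $t$, the operator $\partial^r_{\tilde\xi}$ measures the holonomy of a representation of $\pi$ along $\lambda_r$. The description of representations by pairs of triangular matrices on the edges of a diagram is due to Kashaev and Reshetikhin \cite{KR}. The homotopy invariance of strands colored through $\Fr$ is the transparency found by Bonahon and Wong in skein modules \cite{BW,BL}. We prove the versions that we need.

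\section{Proof of Proposition \ref{P1}}\label{holo}
We keep the notation of Section \ref{coef} and put $\bar U=\Bbbk\otimes_\A\bar U_q$.

\subsection{The $R$-matrix modulo $t$}
By (\ref{comm}), the subalgebra $Z_0$ of $\bar U/t\bar U$ generated by $K^{\pm\ell},e^\ell,f^\ell$ is central (cf.\ \cite{DK}). Set
\[
L^+(\phi)=(\phi\otimes\id)(R),\qquad L^-(\phi)=(\phi\otimes\id)(R_{21}^{-1}).
\]
These maps are algebra homomorphisms. Their values on $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ are
\begin{equation}\label{L}
\begin{pmatrix}K^{1/2}&0\\K^{-1/2}e&K^{-1/2}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}K^{-1/2}&-q^{-1}K^{-1/2}f\\0&K^{1/2}\end{pmatrix}.
\end{equation}
In particular, $L^\pm(\cO^{\ev})\subset\bar U$.

\begin{lemma}\label{frob}
Let $\xi,\xi'\in Z$.
\begin{itemize}
\item[\rm(i)] For $y\in\bar U$, we have $\tilde\xi(y)\equiv\varepsilon(\xi)\varepsilon(y)$ modulo $t$.
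\item[\rm(ii)] We have $(\tilde\xi\otimes\tilde\xi')(R^{\pm1})\equiv\varepsilon(\xi)\varepsilon(\xi')$ modulo $t$.
\item[\rm(iii)] The maps $\xi\mapsto L^\pm(\tilde\xi)\bmod t$ are algebra homomorphisms $Z\to Z_0$, that is, points $g^\pm\in G(Z_0)$. These two points agree modulo the ideal $(K^{2\ell}-1,e^\ell,f^\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Modulo $t$, the functionals $a^\ell,b^\ell,c^\ell,d^\ell$ form a representation of $\bar U$ in which $K$ acts by the scalar $(-1)^{\ell-1}$. The elements $e$ and $f$ act by zero. For $\ell>1$ this is forced by the weights, and for $\ell=1$ it holds because they act on $V$ by multiples of $q-1$. So the tensor square of this representation is trivial. Its matrix coefficients generate $\Fr(Z)$.

(ii) Apply (i) to $y=L^\pm(\tilde\xi)$.

(iii) The algebra $Z$ is generated by the products of two coordinates. By (\ref{L}), their images lie in $Z_0$. Modulo $(e^\ell,f^\ell)$, the point $g^\pm$ is the diagonal element of $G$ on which the square of the upper left coordinate is $K^{\pm\ell}$.
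\end{proof}

\subsection{Decorated diagrams}
Cut $P$ at its crossings, and let $\mathcal E$ be the set of the resulting \emph{edges}. For $y\in\bar U^{\otimes\mathcal E}$, insert the tensorands of $y$ as additional labels at the final ends of the edges. Multiplying all labels gives an element $J_P(y)\in\cX$. Set
\[
\cS=J_P(\bar U^{\otimes\mathcal E})\subset\cX .
\]
This $\Bbbk$-module contains $J_T=J_P(1)$. Moving a label along an edge only conjugates it by a power of $K$. So any further labels from $\bar U$, put on downward parts of edges, also give elements of $\cS$.

The map $J_P$ induces a map
\[
\bar J\colon\mathcal N=(\bar U/t\bar U)^{\otimes\mathcal E}\longrightarrow\cS/t\cS .
\]
Set $B=Z_0^{\otimes\mathcal E}$, a central subalgebra of $\mathcal N$. Modulo $t\cS$, the position on an edge of a label from $Z_0$ is irrelevant. Define two ideals of $B$ by
\[
\fa=\{\beta\in B\mid\bar J(\beta\mathcal N)=0\},\qquad
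\fn=(K_\alpha^{2\ell}-1,\ e_\alpha^\ell,\ f_\alpha^\ell\mid\alpha\in\mathcal E).
\]
The elements $K^{2\ell}-1$, $e^\ell=\{\ell\}_q!\tE\ell$ and $f^\ell$ act on each $V^{\otimes k}$ by matrices divisible by $t$. Hence
\begin{equation}\label{small}
\text{every class in $\bar J(\fn^N\mathcal N)$ has a representative in $\cS\cap t^N\cX$.}
\end{equation}

\subsection{Holonomy}
Choose a base point in each region of $P$. Each edge $\alpha$, drawn downward, is crossed from left to right by two paths, one over it and one under it. Call them $\alpha^+$ and $\alpha^-$, so that as additional strands they would receive the labels $R$ and $R_{21}^{-1}$, respectively.

These paths generate the fundamental groupoid of the complement of $T$. There are three defining relations at each crossing. They say that a path from its left to its right may be slid across it, when the path lies over both strands, under both, or between them. Indeed, the relations of the first kind make the groupoid of overpassing paths trivial, and the other two kinds then become the Wirtinger relations.

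Put $\hol(\alpha^\pm)=g^\pm_\alpha\in G(B)$. Extend $\hol$ to words in the generators and their inverses, writing later factors on the left.

Suppose that a path $\gamma$ is added to the diagram, and that we evaluate $\tilde\xi$ on the product of the labels coming from its crossings with $P$. The iterated coproduct of $\tilde\xi$ distributes over these crossings. Each one leaves a label on $P$, of the form $L^\pm(\phi)$ if $\gamma$ passes from left to right and $L^\pm(S\phi)$ otherwise. Since $\Fr$ is a homomorphism of Hopf algebras, the total effect modulo $t\cS$ is
\begin{equation}\label{insert}
\bar J(y)\longmapsto\bar J\big(\xi(\hol\gamma)\,y\big).
\end{equation}

\begin{lemma}\label{rep}
The map $\hol$ induces a representation of the fundamental groupoid in $G(B/\fa)$. On loops it is trivial modulo $\fn$.
\end{lemma}
\begin{proof}
Let $\gamma$ and $\gamma'$ be the two sides of a defining relation. Draw them next to the crossing, with no other labels in between. They differ by a third Reidemeister move, so by the Yang--Baxter equation they have the same effect on every $J_P(y)$. By (\ref{insert}), $\xi(\hol\gamma)-\xi(\hol\gamma')\in\fa$ for all $\xi\in Z$. This gives the representation. Loops are products of conjugates of the meridians $(\alpha^-)^{-1}\alpha^+$ and their inverses, so the second assertion follows from Lemma \ref{frob} (iii).
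\end{proof}

\begin{lemma}\label{long}
For $\phi\in\cO^{\ev}$ we have $\partial^r_\phi\cS\subset\cS$. For $\xi\in Z$, the class of $\partial^r_{\tilde\xi}J_P(y)$ modulo $t\cS$ is $\bar J\big(\xi(\hol\lambda_r)\,y\big)$.
\end{lemma}
\begin{proof}
After doubling $T_r$, the strand $\lambda_r$ carries labels of four kinds:
\begin{itemize}
\item those from its crossings with $P$;
\item those from its self-crossings;
\item the labels $K^{\pm1}$ at extrema;
\item the second tensorands of $\Delta(y_\alpha)$, for the edges $\alpha$ of $T_r$.
\end{itemize}
Distribute $\phi$ over them by the coproduct of $\cO^{\ev}$. The first kind leaves labels from $\bar U$ on $P$. The second and third kinds give scalars in $\Bbbk$. The fourth kind replaces $y_\alpha$ by another element of $\bar U$, since $\bar U$ is a Hopf algebra. This proves the first assertion.

If $\phi=\tilde\xi$, then by Lemma \ref{frob} (i) and (ii) the last three kinds act as the counit modulo $t$. The first kind gives (\ref{insert}).
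\end{proof}

\subsection{End of the proof}
Assume that $\cl(T)$ is $sl_2$-null, and fix $N\ge1$. The image of $\fn$ in $B/(\fa+\fn^N)$ is nilpotent. The congruence subgroups of $SL_2$ and of $G$ for a nilpotent ideal are isomorphic, both being obtained by exponentiating $sl_2\otimes\fn$. Lemmas \ref{group} and \ref{rep} therefore give
\[
\xi(\hol\lambda_r)\in\fa+\fn^N\qquad\text{whenever }\varepsilon(\xi)=0 .
\]
By Lemma \ref{long} and (\ref{small}),
\[
\partial^r_\phi\,\cS\subset t\cS+t^N\cX\qquad\text{for all }\phi\in\mathfrak M.
\]
The operators $\partial_\phi^r$ preserve $\cX$. So a product of $M$ of them sends $J_T$ into $t^M\cS+t^N\cX$. Taking $N=M$ proves Proposition \ref{P1}. \qed

\section{Proof of Proposition \ref{P2}}\label{conv}
We use Section \ref{holo} with $\zeta=1$, so that $\Bbbk\subset\C[[h]]$ and $t$ is $h$ times a unit. Let $\mathbf U$ be $U_h^{\hat\otimes n}$ with complex coefficients. Finite-dimensional modules separate the elements of $\mathbf U$, so we may regard $\cS$ as a submodule of $\mathbf U$.

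\subsection{The symbol map}
The elements $h^{-i-j-k}f^i(K-1)^je^k$ form a topological basis of $U_h$ over $\C[[h]]$. The algebra $U'_n$ consists of all series in tensor products of the monomials $f^i(K-1)^je^k$, with coefficients in $\C[[h]]$. Both $U'_n$ and $hU'_n$ are closed in $\mathbf U$.

Setting $h=0$ in these coefficients gives an algebra homomorphism
\[
\sym\colon U'_n\longrightarrow\Lambda=\C[[f_r,K_r-1,e_r\mid1\le r\le n]]
\]
with kernel $hU'_n$. If $\mathfrak m$ is the maximal ideal of $\Lambda$, then $\sym(U'_n\cap h^N\mathbf U)\subset\mathfrak m^N$. By Lemma \ref{frob} (i) and continuity,
\begin{equation}\label{kill}
\partial^r_\phi U'_n\subset hU'_n\qquad\text{for }\phi\in\mathfrak M.
\end{equation}

\subsection{The universal representation}
Here $B=\mathcal N=\C[K_\alpha^{\pm1},e_\alpha,f_\alpha]$. Let $\fn_1$ be the ideal generated by all $K_\alpha-1$, $e_\alpha$, $f_\alpha$. As in (\ref{small}), classes in $\bar J(\fn_1^N)$ have representatives in $\cS\cap h^N\mathbf U$.

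Let $B_0\subset B$ be the subalgebra belonging to the $n$ terminal edges. Labels on these edges multiply $J_T$ from the left. By (\ref{L}), the meridian of an edge $\alpha$ has holonomy
\begin{equation}\label{lin}
1+\begin{pmatrix}K_\alpha-1&f_\alpha\\e_\alpha&1-K_\alpha\end{pmatrix}\pmod{\fn_1^2}.
\end{equation}
Modulo $\fa+\fn_1^2$ the representation $\hol$ is abelian, so (\ref{lin}) depends only on the component containing $\alpha$. By induction on $N$,
\begin{equation}\label{gen}
B=B_0+\fa+\fn_1^N\qquad\text{for all }N.
\end{equation}

Now assume $J_T\in U'_n$. By (\ref{gen}), $\cS\subset U'_n+h\cS+h^N\mathbf U$. Iterating this inclusion gives $\cS\subset U'_n+h^N\mathbf U$ for all $N$, and hence $\cS\subset U'_n$. So $\theta=\sym\circ\bar J$ is a well-defined linear map $B\to\Lambda$. It kills $\fa$ and sends $\fn_1^N$ into $\mathfrak m^N$. Put $B_N=B/(\fa+\fn_1^N)$, and consider
\[
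\Lambda/\mathfrak m^N=B_0/(B_0\cap\fn_1)^N\longrightarrow B_N\xrightarrow{\ \theta\ }\Lambda/\mathfrak m^N .
\]
The first map is onto by (\ref{gen}). The composite is multiplication by $\sym(J_T)$, which has constant term $1$. Hence both maps are bijective.

If $\varepsilon(\xi)=0$, then Lemma \ref{long} and (\ref{kill}) give
\[
\theta\big(\xi(\hol\lambda_r)\big)=\sym(\partial^r_{\tilde\xi}J_T)=0 .
\]
Therefore $\hol\colon\pi\to\Gamma(B_N,\fn_1)$ kills every $\lambda_r$.

It remains to see that this representation is universal. By (\ref{lin}), the $3n$ coordinates of the elements $\log\hol(\mu_r)$ are a system of variables for the truncated polynomial ring $B_N\cong\Lambda/\mathfrak m^N$. Let $\rho\colon\pi\to\Gamma(B',\fn')$ be a homomorphism, with $(\fn')^N=0$. There is then an algebra homomorphism $B_N\to B'$ carrying each $\hol(\mu_r)$ to $\rho(\mu_r)$. The $\mu_r$ generate $H_1(\pi)$, hence every nilpotent quotient of $\pi$. So this homomorphism carries $\hol$ to $\rho$, and $\rho(\lambda_r)=1$. Lemma \ref{group} completes the proof. \qed

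\section{Completions}\label{compl}
In this section we give coordinates on $\uqenh n$ and prove Propositions \ref{equal} and \ref{P3}.

\subsection{A topological basis}
Set $\Pi_{m,j}=\prod_{r=0}^{j-1}(K^2-q^{m+r})$.

\begin{lemma}\label{basis}
For $i,j,k\ge0$, with $m=\max(i,k)$, there are homogeneous elements
\[
\beta_{i,j,k}\in f^i\,\Pi_{m,j}\,e^k+f^{i+1}\uqe e^{k+1}
\]
of degree $k-i$ such that each $A_p$ contains all but finitely many of them.
\end{lemma}
\begin{proof}
We first find a homogeneous element $\eta_{k,j}\in A_{\max(k,j)}$ lying in $\Pi_{k,j}e^k+f\uqe e^{k+1}$. If $j\le k$, take $\Pi_{k,j}e^k$.

Let $j>k$. The element $\tF r\triangleright e^{k+r}$ lies in $A_{k+r}$. Up to a unit it equals $e^{k+r}\tF r$, modulo terms beginning with some $\tF i$ with $i\geq1$. By (\ref{comm}), it thus lies in
\[
(\text{unit})\cdot\qb{k+r}k\Pi_{k,r}e^k+f\uqe e^{k+1}.
\]
For $j-k\le r\le j$, these elements lie in $A_j$, and $\Pi_{k,r}$ divides $\Pi_{k,j}$. Moreover $\qb jk,\dots,\qb{j+k}k$ generate the unit ideal of $\A$. This follows by induction on $k$ from $\qb{p+1}k-q^k\qb pk=\qb p{k-1}$. A suitable combination of these elements, with left coefficients in $\A[K^2]$, is the desired $\eta_{k,j}$.

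Let $\tau$ be the anti-automorphism of $U_h$ which fixes $H$ and interchanges $e$ and $f$. It preserves $\Delta$, $\uqzq$ and $\uqe$. Hence $\tau(x\triangleright y)=S^{-1}(\tau x)\triangleright\tau y$, and $\tau(C_p)=C'_p$. By (\ref{AC}), $\tau(A_p)=A_p$ for even $p$.

Now put $\beta_{i,j,k}=f^i\eta_{k,j}$ for $i\le k$, and $\beta_{i,j,k}=\tau(\eta_{i,j})e^k$ for $i>k$.
\end{proof}

Give $V_{\omega+1}$ the basis $w_i=\tF iw_0$, $0\le i\le\omega$, where $w_0$ is a highest weight vector. The algebra $\mathcal U_q^{\ev}$ acts in this basis by matrices over $\A$. Let $\A'$ be obtained from $\A$ by inverting all $\{r\}_q$ with $r\ge1$.

\begin{lemma}\label{coord}
Let $x$ be a family of endomorphisms of the modules $V_{\omega+1}$, over a field containing $\A$. Then $x=\sum_\alpha\kappa_\alpha(x)\beta_\alpha$ for unique scalars $\kappa_\alpha(x)$, where $\alpha=(i,j,k)$. Each $\kappa_\alpha$ is a finite $\A'$-linear combination of matrix entries, and $\kappa_\alpha(\uqe)\subset\A$.
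\end{lemma}
\begin{proof}
Only finitely many $\beta_\alpha$ act nontrivially on a given module. Consider the coefficient of $w_i$ in $xw_k$, in $V_{\omega+1}$ with $\omega\ge m=\max(i,k)$. The element $\beta_{i',j,k'}$ contributes to it only if $k'-i'=k-i$ and $k'\le k$. By (\ref{comm}), the contribution of $\beta_{i,j,k}$ is
\[
q^{-i(i-1)/2}\{i\}_q!\,\{\omega\}_{q,k}\prod_{r=0}^{j-1}(q^\omega-q^{m+r}).
\]
This is zero for $j>\omega-m$, and is a unit of $\A'$ for $j=\omega-m$. So the equations for the $\kappa_\alpha(x)$ are triangular for the lexicographic order on $(k,j)$, and each has finitely many terms. This proves everything except the last inclusion.

For that, it suffices to show $\uqe=\sum_\alpha\A\beta_\alpha+A_p$ for all $p$, since $\kappa_\alpha$ kills $A_p$ when $p$ is large. We show by downward induction on $k$ that $f^ige^k$ lies in the right side for $g\in\A[K^{\pm2}]$. This is clear for $k\ge p$. Otherwise, choose $j_0$ with $\beta_{i,j_0,k}\in A_p$. Since $\Pi_{m,j_0}$ is monic with invertible constant term, we can write
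\[
g=\sum_{j<j_0}g_j\Pi_{m,j}+\Pi_{m,j_0}g',\qquad g_j\in\A,\quad g'\in\A[K^{\pm2}].
\]
Define $g''$ by $g'e^k=e^kg''$. Then $f^ige^k\equiv\sum_{j<j_0}g_j\beta_{i,j,k}+\beta_{i,j_0,k}g''$ modulo $f^{i+1}\uqe e^{k+1}$, and the induction hypothesis applies.
\end{proof}

For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n)$, let $\beta_{\boldsymbol\alpha}$ and $\kappa_{\boldsymbol\alpha}$ denote the tensor products. We say that two elements \emph{agree up to $p$} if they act alike on all $V_{m_1}\otimes\dots\otimes V_{m_n}$ with $m_1,\dots,m_n\le p$.

\begin{proposition}\label{char}
For $x\in U_h^{\hat\otimes n}$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(1)] $x\in\uqenh n$.
\item[\rm(2)] For each $p$, some element of $(\uqe)^{\otimes n}$ agrees with $x$ up to $p$.
\item[\rm(3)] $\kappa_{\boldsymbol\alpha}(x)\in\A$ for all $\boldsymbol\alpha$.
\end{itemize}
\end{proposition}
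\begin{proof}
(1) implies (2) because $A_p$ kills $V_1,\dots,V_p$. Lemma \ref{coord} shows that (2) implies (3). Assume (3). By Lemma \ref{basis}, the series $\sum\kappa_{\boldsymbol\alpha}(x)\beta_{\boldsymbol\alpha}$ defines an element of $\uqenh n$. It acts like $x$ on all finite-dimensional modules, and so equals $x$.
\end{proof}

The elements of $\uqen n$ satisfy (2). This proves Proposition \ref{equal}.

\subsection{Proof of Proposition \ref{P3}}
Let $x\in\hab n$ be regular at every root of unity, and fix $\kappa=\kappa_{\boldsymbol\alpha}$. Then $\kappa(x)\in\A'$. An element of $\A'$ with no pole at any root of unity lies in $\A$, because its denominator is monic. By Proposition \ref{char}, it suffices to fix $\zeta$ and prove $\kappa(x)\in\Bbbk$.

Choose $p_0$ so that $\kappa$ involves only modules $V_m$ with $m\le p_0$. Choose $N$ so that the coefficients of $t^N\kappa$ lie in $\Bbbk$. Take $p$ large in terms of $p_0,N,\ell$, and take an element
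\[
y=\sum_{\mathbf i,\mathbf k}\tF{\mathbf i}\,g_{\mathbf i,\mathbf k}(K_1^2,\dots,K_n^2)\,e^{\mathbf k}\in(\mathcal U_q^{\ev})^{\otimes n}
\]
which agrees with $x$ up to $p$. Here $\mathbf i,\mathbf k$ are multi-indices. Only those with all entries less than $p_0$ contribute to $\kappa(x)=\kappa(y)$. For these we have the following lemma, in which $\nu(\mathbf i)=\sum_r\lfloor i_r/\ell\rfloor$.

\begin{lemma}\label{approx}
There is $g'_{\mathbf i,\mathbf k}\in t^{\nu(\mathbf i)}\Bbbk[z_1,\dots,z_n]$ such that $g_{\mathbf i,\mathbf k}-g'_{\mathbf i,\mathbf k}$ takes a value in $t^N\Bbbk$ at every point $(q^{\omega_1},\dots,q^{\omega_n})$ with $\omega_r\in\mathbb Z$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P3} by assuming Lemma \ref{approx}]
Let $y'=\sum\tF{\mathbf i}g'_{\mathbf i,\mathbf k}e^{\mathbf k}$, summed over these multi-indices. Since $\nu(\mathbf i)$ is the valuation of $\prod_r\{i_r\}_q!$, we have $y'\in\Bbbk\otimes(\uqe)^{\otimes n}$. Hence $\kappa(y')\in\Bbbk$. The entries of $y-y'$ which occur in $\kappa$ lie in $t^N\Bbbk$. Thus $\kappa(y)\in\Bbbk$.
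\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Write $g=g_{\mathbf i,\mathbf k}$. By the Chinese remainder theorem, there is a polynomial over $\Bbbk$ whose values at these points are, modulo $t^N$, equal to $1$ on a given class of $(\omega_r)$ modulo $\ell$ and to $0$ on the other classes. So it is enough to treat one class. Choose a representative with $4p_0\le\omega_r<4p_0+\ell$, and put $j_r=\omega_r-i_r-k_r$ and $Q=q^{2\ell}$.

In one variable, $c^ib^ka^j$ is the matrix entry on $V^{\otimes(i+k+j)}$ from $x_+^{\otimes i}\otimes x_-^{\otimes k}\otimes x_+^{\otimes j}$ to $x_-^{\otimes i}\otimes x_+^{\otimes(k+j)}$. It vanishes on $\tF{i'}g(K^2)e^{k'}$ unless $(i',k')=(i,k)$. Indeed, $e^{k'}$ must raise all $k$ middle factors, and it can raise no others. The formulas for $\Delta$ give
\begin{equation}\label{diag}
(c^ib^ka^j)\big(\tF ig(K^2)e^k\big)=(\text{unit})\cdot\{k\}_q!\;g(q^{i+k+j}),
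\end{equation}
where the unit does not depend on $j$.

For $0\le m_r<N$, consider
\[
\phi_r=c^{i_r}b^{k_r}a^{j_r}\prod_{s=0}^{m_r-1}(a^{2\ell}-Q^s),\qquad\phi=\phi_1\otimes\dots\otimes\phi_n .
\]
Their degrees are bounded in terms of $p_0,N,\ell$, so $x(\phi)=y(\phi)$ by the choice of $p$. The elements $a,b,c$ commute up to units, and $j_r\ge i_r+k_r$. So $\phi_r$ is an element of $\cO$ times $\lfloor i_r/\ell\rfloor$ factors $a^\ell c^\ell$, $\lfloor k_r/\ell\rfloor$ factors $a^\ell b^\ell$, and $m_r$ factors $a^{2\ell}-Q^s$. All these factors lie in $\mathfrak M$. Regularity gives
\[
y(\phi)\in t^{\nu(\mathbf i)+\nu(\mathbf k)+m_1+\dots+m_n}\Bbbk .
\]

Let $(\Theta g)(z)=g(Qz)$. In one variable,
\[
\Big(\prod_{s<m}(\Theta-Q^s)g\Big)(z)=z^m\prod_{s<m}(Q^m-Q^s)\cdot g[z,Qz,\dots,Q^mz],
\]
where the last factor is the divided difference. (Both sides depend only on the values at these $m+1$ nodes, and they agree on $1,z,\dots,z^m$.) Each $Q^m-Q^s$ has valuation $1$. Applying this and (\ref{diag}) in each variable, we find that $y(\phi)$ is a unit times $t^{\nu(\mathbf k)+m_1+\dots+m_n}$ times the mixed divided difference of $g$ of order $(m_1,\dots,m_n)$ at the nodes $z_r=Q^sq^{\omega_r}$. So all these divided differences lie in $t^{\nu(\mathbf i)}\Bbbk$.

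Let $g'$ be the Newton interpolation polynomial of $g$ on the grid $z_r=Q^sq^{\omega_r}$, $0\le s<N$. Its coefficients lie in $t^{\nu(\mathbf i)}\Bbbk$. The difference $g-g'$ belongs to the ideal of $\Bbbk[z_1^{\pm1},\dots,z_n^{\pm1}]$ generated by the polynomials $\prod_{s<N}(z_r-Q^sq^{\omega_r})$. On our class modulo $\ell$, each of these takes values in $t^N\Bbbk$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{jones}}\label{eis}
Let $T$ be a $0$-framed bottom tangle with closure $L$. The quantum trace on $V$ is $\tr_q=v^{-1}a+vd$. Since the linking matrix is zero,
\[
V(L)/V(O^n)=[2]^{-n}J_{L;V_2,\dots,V_2}=[2]^{-n}J_T(\tr_q^{\otimes n}).
\]

We work at $\zeta=-1$. There $[2]$ is $t$ times a unit, and we pass to $\Bbbk'=\Bbbk[s]$ with $s^2=[2]$. The role of the Frobenius is now played by a lattice in $V_3$. Its choice is suggested by the relation between $U_q(so_3)$ and $U_{-q}(osp(1|2))$ \cite{Zh}, although we do not use that relation.

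\subsection{A lattice in $V_3$}
Let $W\subset V\otimes V$ be the $\Bbbk'$-lattice with basis
\[
\mathsf w_2=x_+\otimes x_+,\qquad \mathsf w_0=s^{-1}(x_+\otimes x_-+v^{-1}x_-\otimes x_+),\qquad \mathsf w_{-2}=x_-\otimes x_-,
\]
indexed by the weights. Then $E\mathsf w_j=s\mathsf w_{j+2}$ and $F\mathsf w_j=s\mathsf w_{j-2}$, where $\mathsf w_{\pm4}=0$. The divided powers preserve $W$. Its matrix coefficients $m_{j,k}$ lie in $\Bbbk'\otimes\cO^{\ev}$, and
\begin{equation}\label{m}
m_{-2,-2}=d^2,\qquad m_{2,-2}=b^2,\qquad m_{0,-2}=s\,bd,\qquad m_{-2,0}=v^{-1}s\,cd .
\end{equation}

Let $\mathcal C$ be the ribbon category whose objects are the tensor products of copies of $W$ and $W^*$, and whose morphisms are the intertwiners preserving these lattices. On each object the weights are even, and $E,F$ act by multiples of $s$. In (\ref{R}), the coefficient $\{m\}_q!$ is divisible by $t$ for $m\ge2$. Hence:
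\begin{itemize}
\item[(a)] On the tensor product of an object of $\mathcal C$ with $V^{\otimes k}$, in either order, $R^{\pm1}\equiv D^{\pm1}$ modulo $s$.
\item[(b)] On the tensor product of two objects of $\mathcal C$, we have $R^{\pm1}\equiv D^{\pm1}$ and $D^2\equiv1$ modulo $t$.
\end{itemize}
By (b), the two kinds of crossing differ by $t$ times a morphism of $\mathcal C$. The twist of $W$ is $q^{\pm2}\equiv1$ modulo $t$.

\subsection{Ribbon graphs in the complement of $T$}
Consider $\mathcal C$-colored ribbon graphs $Y$ in the complement of $T$, with free ends in the gaps. Each end is marked by a basis vector of $W$ or a dual basis vector of $W^*$. Label the diagram of $T\cup Y$, and take the marked matrix entry on $Y$. Color the components of $T$ by \emph{odd} tensor powers of $V$. This gives an isotopy invariant
\[
\langle Y\rangle\in\cX'=\Hom_\Bbbk\big((\cO^{\mathrm{odd}})^{\otimes n},\Bbbk'\big),\qquad\langle\emptyset\rangle=J_T .
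\]

The \emph{parity} of $Y$ is $\mathbf p\in(\mathbb Z/2)^n$, where $p_r$ is half the total weight of the marks in $\Sigma_r$. Let $\cS_{\mathbf p}$ be the $\Bbbk'$-span of the $\langle Y\rangle$ of parity $\mathbf p$.

By the doubling rule, $\partial^r_{m_{j,k}}\langle Y\rangle=\langle Y\cup\lambda_r\rangle$. Here $\lambda_r$ is colored by $W$, is marked according to $j$ and $k$, and runs close to $T_r$. Let $\mathbf p'$ be the parity of this graph. It is obtained from $\mathbf p$ by adding $(j-k)/2$ to $p_r$.

\begin{lemma}\label{super}
If the Milnor invariants of $L$ vanish, then for every $N$,
\[
\partial^r_{m_{j,k}}\langle Y\rangle\in\delta_{j,k}(-1)^{jp_r/2}\langle Y\rangle+t\cS_{\mathbf p'}+s^N\cX' .
\]
\end{lemma}
\begin{proof}
Replace $\lambda_r$ by any framed $W$-colored arc $\gamma$ with the same marked ends. By (b), changing the framing of $\gamma$, a self-crossing of $\gamma$, or a crossing of $\gamma$ with $Y$ does not change $\langle Y\cup\gamma\rangle$ modulo $t\cS_{\mathbf p'}$. So this class depends only on the element of $\pi$, based in $\Sigma_r$, which $\gamma$ represents. We obtain a linear map
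\[
\Psi\colon\C[\pi]\longrightarrow\cX'/(t\cS_{\mathbf p'}+s^N\cX').
\]
The identity of $\pi$ is represented by a low cap passing over the ends of $Y$ in $\Sigma_r$. Applying (b) to these crossings gives $\Psi(1)=\delta_{j,k}(-1)^{jp_r/2}\langle Y\rangle$. The error terms only change marks in $\Sigma_r$, and they have parity $\mathbf p'$ by conservation of weight. Thus we must prove $\Psi(\lambda_r-1)=0$.

Let $\pi^{\ev}$ be the kernel of the homomorphism $\pi\to\mathbb Z/2$ which is nontrivial on all meridians. Let $\mathfrak I$ be the augmentation ideal of $\C[\pi^{\ev}]$. The lemma follows from two claims.

\medskip\noindent\textbf{Claim 1.} $\lambda_r-1\in\mathfrak I^M$ for all $M\geq 1$.

Set $\pi_M=\{g\in\pi^{\ev}\mid g-1\in\mathfrak I^M\}$, a normal subgroup of $\pi$. The group $\pi^{\ev}/\pi_M$ is finitely generated and embeds in $1+\mathfrak I/\mathfrak I^M$, so it is torsion-free and nilpotent. By Gruenberg's theorem \cite{Gr}, it is residually a finite $2$-group. The same then holds for $\pi/\pi_M$: intersect a normal subgroup of $2$-power index in $\pi^{\ev}$ with its conjugate. Finite $2$-groups are nilpotent, so $\lambda_r\in\pi_M$ by Lemma \ref{group} (ii).

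\medskip\noindent\textbf{Claim 2.} $\Psi(\mathfrak I^{2N})=0$.

Let $g_1,\dots,g_{2N}\in\pi^{\ev}$. Draw $\gamma$ as a succession of $2N$ loops representing them. Each loop passes under $T$ an even number of times. Call these crossings \emph{switchable}. Switching all of them on one loop makes that loop trivial in $\pi$. So $\Psi\big(\prod_i(g_i-1)\big)$ is represented by an alternating sum, over the set of loops which are switched.

Expand a matrix entry of this sum as a state sum in weight bases. For a fixed state, the alternating sum equals
\[
X\cdot\prod_{i=1}^{2N}(X_i-X'_i).
\]
Here $X_i$ and $X_i'$ are the products of the entries at the switchable crossings of the $i$th loop, before and after switching, and $X$ is the product of all other entries. By (a), a crossing at which the state of $\gamma$ changes has an entry divisible by $s$. There are three cases for the $i$th loop.
\begin{itemize}
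\item The state changes at a switchable crossing. Then $s$ divides $X_i$ and $X_i'$.
\item The state is constant along the loop, of weight $w$. Modulo $s$, switching a crossing multiplies its entry by $D^{\pm2}$. The weight on $T$ is odd, so this factor is $(-1)^{w/2}$. The number of switches is even, so $s$ divides $X_i-X_i'$.
\item The state changes at some other crossing. That crossing contributes a factor $s$ to $X$, and it lies on at most two loops.
\end{itemize}
Hence every term of the state sum is divisible by $s^N$. This proves Claim 2 and the lemma.
\end{proof}

\subsection{Divisibility}
By (\ref{m}) and Lemma \ref{super}, for every $N$ we have
\begin{equation}\label{eta}
\partial^r_\eta\,\cS_{\mathbf 0}\subset t\cS_{\mathbf 0}+s^N\cX'\qquad\text{for }\eta\in\{\,[2],\ d^2-1,\ b^2,\ bdcd\,\}.
\end{equation}
In the last case we use $bdcd=vs^{-2}m_{0,-2}m_{-2,0}$. The two operators together restore the parity and produce $t^2$, of which one factor $t$ is lost to $s^{-2}$.

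The relations of $\cO$ give $ad^2=d+vbcd$ and $a\cdot bdcd=vbcd+q^2c^2d\,b^2$. Hence
\[
\tr_q=d\cdot[2]+v^{-1}\big(-a\cdot(d^2-1)+a\cdot bdcd-q^2c^2d\cdot b^2\big).
\]
So $J_T(\tr_q^{\otimes n})$ is a sum of terms $(\partial^1_{\eta_1}\cdots\partial^n_{\eta_n}J_T)(\psi_1\otimes\dots\otimes\psi_n)$, with $\eta_r$ as in (\ref{eta}) and $\psi_r\in\cO^{\mathrm{odd}}$. Since $J_T\in\cS_{\mathbf 0}$, taking $N=2n$ in (\ref{eta}) shows that each term is divisible by $t^n$.

By Theorem \ref{habiro}, $J_T(\tr_q^{\otimes n})\in v^n\A$. It has a zero of order at least $n$ at $q=-1$, so it lies in $[2]^n\A$. This proves (i).

\subsection{The congruence}
For $S\subset\{1,\dots,n\}$, the sublink $L_S$ has vanishing Milnor invariants. Put
\[
F_S=V(L_S)/V(O^{|S|})\in\A,\qquad F_\emptyset=1,\qquad d_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F_{S'} .
\]
Then $[2]^{|S|}d_S$ is obtained by applying $\tr_q-[2]\varepsilon$ to every tensorand of the universal invariant of a bottom tangle closing to $L_S$.

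This functional takes $\uqe$ into $v(q-1)^2\A$. Indeed, it sends $K^{2j}$ to $v^{1-2j}\{j\}_q\{j-1\}_q$. It sends $fK^{2j}e$ to a multiple of $(q-1)^2$, and it kills the other basis elements. By Corollary \ref{conj},
\[
d_S\in(q-1)^{2|S|}\A .
\]
Write $F_i=F_{\{i\}}$ and $d_i=d_{\{i\}}$. We have
\[
F_{\{1,\dots,n\}}-\prod_iF_i=\sum_{|S|\ge2}\Big(d_S-\prod_{i\in S}d_i\Big).
\]
At $q=-1$, the terms with $|S|\ge3$ are divisible by $64$.

The term for $S=\{i,j\}$ equals $F_S-F_iF_j$ and is divisible by $(q-1)^4$. At $q=\sqrt{-1}$, the value of $F_S$ is $(-1)^{\Arf(L_S)}$, and likewise for $F_i$ and $F_j$ \cite{Mu,LM}. By \cite{Be}, $\Arf(L_S)-\Arf(L_i)-\Arf(L_j)$ is the Sato--Levine invariant modulo $2$. That invariant is $\pm\bar\mu(iijj)$ \cite{Co}, which is zero. So the term is divisible by $(q-1)^4(q^2+1)$, whose value at $q=-1$ is $32$.

Finally, $F_i(-1)=\det(L_i)$. This proves (ii). \qed

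\end{document}
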